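\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\BT}{\mathit{BT}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Types}{\mathrm{Types}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSOL}{\mathrm{MSOL}}
\newcommand{\cs}[1]{\mathsf{#1}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Uu}{\mathcal U}

\title{Finite models are unavoidable\\ in higher-order model checking}
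\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A program of the $\lambda Y$-calculus produces a B\"ohm tree, and
higher-order model checking asks if this tree has a given property. For
monadic second-order logic (MSOL) the answer can be found by evaluating
the program in a finite model. We prove a converse that applies to
arbitrary logics. Suppose that model checking is decidable for a logic
closed under Boolean operations and the modalities ``next'' and
``somewhere''. Then each of its sentences has a finite model on each
finite vocabulary of terms, and this model can be computed from the
model-checking algorithm. We also obtain a dichotomy for all properties
of trees. Either every MSOL sentence using the property can be checked in
linear time on each vocabulary, or one fixed first-order sentence using it
is undecidable. It follows that all decidable logics with the above
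closure properties admit a transfer theorem and reflection, and that they
can be nested in one another without losing decidability.

\medskip\noindent\emph{Keywords:} higher-order model checking,
$\lambda Y$-calculus, recognizability, finite models, transfer theorem,
reflection.
\end{abstract}

\section{Introduction}

The automatic verification of higher-order functional programs rests on a
small number of decidability results. They concern the simply-typed
calculus with recursion, the $\lambda Y$-calculus, in which built-in
operations are left uninterpreted. The behaviour of a program $M$ is then
a possibly infinite tree of such operations, its B\"ohm tree $\BT(M)$. For
example, with two unary operations $a$, $b$ and the definition
\begin{equation}\label{eq:example}
  F\,g \;=\; g\,\bigl(b\,(F\,(\lambda x.\,a\,(g\,x)))\bigr),
\end{equation}
the program $F\,a$ produces the sequence $a\,b\,a^2b\,a^3b\cdots$. The
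statement that $b$ occurs infinitely often belongs to monadic second-order
logic (MSOL), and Ong~\cite{Ong06} has shown that all such statements are
decidable. The statement that the blocks of $a$'s are unbounded lies
outside MSOL. It belongs to an extension that Parys~\cite{Par20} has
proved decidable too.

Salvati and Walukiewicz~\cite{SW17} ask for more than a decision
procedure. For every property in weak MSOL they construct a finite model
in which the value of a program determines whether the property holds.
Such a model makes verification compositional, and it gives a type system,
a transfer theorem and program transformations. Models have been found one
logic at a time, each requiring a new way of interpreting fixpoints. This
leaves two questions about the approach as a whole. Which properties have
finite models? And could a logic be decidable for reasons that no finite
compositional analysis captures?

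We answer both questions for the finitely generated fragments of the
calculus. A \emph{library} is a finite set of closed terms of arbitrary
types, from which programs are built by application. Libraries are as
general as finite vocabularies, where one fixes finitely many types and
variable names. We call a property \emph{locally recognizable} if it has a
finite model on every library. Our contributions are the following.
\begin{itemize}
\item \emph{Decidability implies recognizability.} Take any logic closed
  under Boolean operations and the modalities ``in the $i$-th subtree''
  and ``in some subtree''. If its model-checking problem is decidable,
  then all its sentences are locally recognizable. The models can be
  computed from the model-checking algorithm, and their size is bounded by
  an elementary function of the space that this algorithm uses.
\item \emph{A dichotomy.} Let $L$ be any set of trees, used as a predicate
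  on subtrees. If $L$ is locally recognizable, so is every MSOL sentence
  with this predicate. If it is not, then one fixed first-order sentence
  with this predicate is undecidable, already on a library of three terms.
\end{itemize}

So the advantages of a model come with every decidability result for a
logic of this kind, however it has been proved. The logic has a transfer
theorem, reflection, and decidable synthesis from components. Moreover,
two such logics never conflict: they can be nested in one another, and the
result is still decidable.

The word ``locally'' marks the limit of what we prove. We obtain one
finite model for each library, whereas the model of~\cite{SW17} interprets
all terms at once. We return to this point in the conclusions.

\medskip
\emph{Related work.} Finite models and type systems were first given for
automata with trivial acceptance conditions~\cite{Aeh07,Kob13}. They are
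now available for weak MSOL~\cite{SW17} and for
MSOL~\cite{KO09,TO14,GM15,SW15b}, and there is a type system for
unboundedness~\cite{Par20b}. Converse results are known for particular
shapes of models. Models with extremal fixpoints recognize the Boolean
combinations of languages of trivial automata~\cite{SW15a}, and
Walukiewicz~\cite{Wal19} relates the monotone models of a calculus with
priorities to parity automata. On regular trees, finite algebras recognize
exactly the MSOL properties~\cite{CDK25}. We make no assumption on the
shape of a model, and the class that we characterize is larger than MSOL
(Example~\ref{ex:unbounded}).

The closest precedent for our argument comes from the theory of word
languages. Zetzsche, Kuske and Lohrey~\cite{ZKL17} show that Boolean
operations and rational transductions generate the arithmetical hierarchy
from any non-regular language. They use Myhill--Nerode classes as counter
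values, and we borrow this idea. A related theorem for infinite words is
proved in~\cite{BKSZ20}. In these works the closure operations themselves
guess the encoding of a computation. Our logics cannot guess a labelling,
and they see neither terms nor higher types. The guessing is done by the
program under verification, and the logic contributes one alternation of
quantifiers. A diagonal argument then turns the reduction into a bound on
the size of the model.

Reflection was introduced in~\cite{BCOS10} and the transfer theorem
in~\cite{SW13}. To derive reflection from a finite model we follow
Haddad~\cite{Had13} and Salvati and Walukiewicz~\cite{SW15a}. Finally,
some properties are undecidable without any help from a logic. Xiao and
Sun~\cite{XS26} have recently shown this for the equality of two B\"ohm
trees. Our undecidability result also covers properties that are decidable
on their own.

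\medskip
\emph{Organization of the paper.} Section~\ref{sec:prelim} introduces
programs, logics and models. Section~\ref{sec:results} states the results
and gives examples. In Section~\ref{sec:models} we construct models from a
decision procedure, which is the main step. Section~\ref{sec:back} goes in
the opposite direction and derives the consequences for logics.

\section{Preliminaries}\label{sec:prelim}

Simple types are built from the base type $o$ with the operation $\to$. A
\emph{signature} $\Sigma$ is a finite set of constants with types of the
form $o^i\to o$, where $i\ge0$. The \emph{terms} over $\Sigma$ are built
by typed application and abstraction from variables, the constants of
$\Sigma$, and the constants $Y^A:(A\to A)\to A$ and $\Omega^A:A$. They are
reduced by the $\beta$-rule and by the $\delta$-rule $YM\to M(YM)$. A
\emph{program} is a closed term of type $o$.

A \emph{$\Sigma$-tree} is a finite or infinite ranked tree labelled by the
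constants of $\Sigma$ and by an additional leaf symbol $\Omega$.

\begin{defi}
The \emph{B\"ohm tree} $\BT(M)$ of a program $M$ is defined coinductively.
If $M$ head-reduces to $a\,N_1\dots N_i$ with $a\in\Sigma$, then $\BT(M)$
has root $a$ and subtrees $\BT(N_1),\dots,\BT(N_i)$. Otherwise it is the
leaf $\Omega$.
\end{defi}

Programs that are $\beta\eta\delta$-convertible have the same B\"ohm tree.
B\"ohm trees are defined for terms of all types, and having the same
B\"ohm tree is a congruence~\cite{Bar84}. We often define terms by systems
of recursive equations, as in~\eqref{eq:example}. Such systems can be
effectively expressed with $Y$ without changing B\"ohm trees~\cite{SW16}.
When we follow a head reduction, unfolding an equation counts as one step.

\paragraph{Properties and logics.}
A \emph{property} over $\Sigma$ is an arbitrary set $L$ of $\Sigma$-trees.
We write $M\models L$ for $\BT(M)\in L$.

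First-order logic and MSOL are interpreted in trees with the label
predicates, the $i$-th child relations and the descendant order. We write
$\FO[L]$ and $\MSOL[L]$ for their extensions with a unary predicate
$L(x)$, which holds when the subtree rooted at $x$ is a $\Sigma$-tree
belonging to $L$. Their sentences may use any signature that contains
$\Sigma$.

In general, a \emph{logic} is an effectively given set of sentences, each
of which has a signature and denotes a property over it. Its
\emph{model-checking problem} asks if a given program satisfies a given
sentence. The \emph{modal operations} on properties are:
\begin{itemize}
\item the tests ``the root is labelled by $a$'', and the Boolean
  operations;
\item the operations taking $L$ to ``the subtree at the $i$-th child is in
  $L$'' and to ``some subtree is in $L$'';
\item regarding a property over $\Sigma$ as a property over a larger
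  signature.
\end{itemize}
A logic is \emph{modally closed} if it is effectively closed under these
operations. First-order logic, weak MSOL and MSOL are modally closed, and
so are the extensions with unbounding quantifiers studied
in~\cite{Par20,BP24}. Our theorems rely on only one decidability result.

\begin{thm}[\cite{Ong06}]\label{thm:ong}
The model-checking problem for MSOL is decidable.
\end{thm}

Let $L_1,\dots,L_k$ be properties over $\Sigma$. The \emph{annotation} of
a $\Sigma$-tree by $L_1,\dots,L_k$ is the tree over
$\Sigma\times\{0,1\}^k$ in which every node not labelled by $\Omega$ also
records which of the $L_i$ contain its subtree. For a property $K$ over
this signature, the \emph{nesting} $K[L_1,\dots,L_k]$ is the set of
$\Sigma$-trees whose annotation is in $K$.

\paragraph{Libraries and models.}
A \emph{library} $V$ is a finite set of closed terms. A
\emph{$V$-expression} is a well-typed expression built by application from
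the members of $V$, which are treated as atoms. It is a \emph{$V$-program}
if its type is $o$. We write $\Types(V)$ for the least set that contains
$o$ and the types of the members of $V$, and that contains $A$ and $B$
whenever it contains $A\to B$. This finite set contains the types of all
$V$-expressions.

A \emph{finite applicative structure} $\Dd$ for $V$ consists of finite
sets $\Dd_A$ for $A\in\Types(V)$, of application maps
$\Dd_{A\to B}\times\Dd_A\to\Dd_B$, and of a value $\sem N\in\Dd_A$ for
each member $N:A$ of $V$. Expressions are evaluated by
$\sem{MN}=\sem M\cdot\sem N$.

\begin{defi}\label{df:rec}
The structure $\Dd$ with an accepting set $F\subseteq\Dd_o$
\emph{recognizes $L$ on $V$} if, for every $V$-program $M$, we have
$M\models L$ iff $\sem M\in F$. A property over $\Sigma$ is \emph{locally
recognizable} if it is recognized by some finite applicative structure on
every library over $\Sigma$. It is \emph{effectively} locally recognizable
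if such a structure can be computed from the library.
\end{defi}

A \emph{$V$-context} is a $V$-program with one subexpression replaced by a
hole. For $V$-expressions $M$, $N$ of the same type, we write
$M\approx_V N$ if $C[M]\models L\iff C[N]\models L$ for all $V$-contexts
$C$ with a hole of this type. A finite applicative structure is a
many-sorted deterministic automaton on finite trees, so the Myhill--Nerode
theorem and the usual minimization algorithm give the following.

\begin{lem}\label{lem:nerode}
Some finite applicative structure recognizes $L$ on $V$ iff $\approx_V$
has finitely many classes. In this case the quotient of the
$V$-expressions by $\approx_V$ is the smallest such structure, and it can
be computed from any other.
\end{lem}

We call this quotient \emph{the model of $L$ on $V$}. It gives the same
value to expressions with the same B\"ohm tree. In particular it validates
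all the $\beta\delta$-equalities between $V$-expressions.

A \emph{vocabulary} consists of a signature, a finite set of types and a
finite set of variables. A term is \emph{over} the vocabulary if it uses
only these variables, free or bound, and all its subterms have these
types. Such terms are finite trees over a finite alphabet.
Proposition~\ref{prop:transfer} shows that vocabularies and libraries give
the same notion of recognizability.

\section{Recognizability and decidability}\label{sec:results}

This section states the results of the paper. Fix a property $L$ over
$\Sigma$. Let $\Sigma^+$ extend $\Sigma$ with fresh constants
$\cs{or}$, $\cs{and}$, $\cs{yes}$, $\cs{no}$ of type $o^2\to o$,
$\cs{halt}$ of type $o\to o$, and $\cs{nil}$ of type $o$. Let
$\nm{drop}(y)$ say that the subtree at the first child of $y$ is in $L$
and the subtree at the second child is not. Our results all depend on the
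following sentence of $\FO[L]$:
\[
 \Phi_L\;=\;\exists x.\ \cs{halt}(x)\land\forall y>x.\
 \bigl(\cs{yes}(y)\to\nm{drop}(y)\bigr)\land
 \bigl(\cs{no}(y)\to\neg\nm{drop}(y)\bigr).
\]
The property it denotes is obtained from $L$ by modal operations.

\begin{thm}\label{thm:main}
For every property $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is effectively locally recognizable;
\item model checking is decidable for $\MSOL[L]$;
\item model checking is decidable for $\FO[L]$;
\item the set of programs over $\Sigma^+$ that do not satisfy $\Phi_L$ is
  recursively enumerable.
\end{enumerate}
\end{thm}

The last item asks only for a sound and complete proof system for the
single sentence $\neg\Phi_L$. Without any assumption of effectiveness
there is a dichotomy.

\begin{thm}\label{thm:dichotomy}
Let $L$ be an arbitrary property.
\begin{enumerate}
\item If $L$ is locally recognizable, so is every sentence of $\MSOL[L]$.
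  Over each vocabulary, the programs satisfying such a sentence form a
  regular set of finite trees, so they can be recognized in linear time.
\item Otherwise there is a library $W$ with three members such that it is
  undecidable whether a $W$-program satisfies $\Phi_L$. Moreover, for
  every $k$ there are a library and a sentence of $\FO[L]$ for which the
  corresponding problem is $\Sigma^0_k$-hard.
\end{enumerate}
\end{thm}

The proof also bounds the size of the models. In the next statement
programs are written as systems of equations, and $|V|$ is the total size
of the members of $V$, with type annotations.

\begin{thm}\label{thm:size}
Suppose that an algorithm decides $\Phi_L$ on programs of size $m$ in
space $S(m)$, where $S$ is nondecreasing and $S(m)\ge m$. There are a
constant $c$ and a polynomial $p$ such that, for every library $V$, the
model of $L$ on $V$ has at most
\[
  2^{2^{2^{c\cdot S(p(|V|))}}}
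\]
elements of each type.
\end{thm}

The constructions are uniform in the property, so they apply to whole
logics.

\begin{cor}\label{cor:logics}
A modally closed logic has a decidable model-checking problem iff its
sentences are locally recognizable, with models computable from the
sentence and the library. In this case the logic also has the following
properties.
\begin{enumerate}
\item \emph{Transfer.} From a sentence $\varphi$ and a vocabulary one can
  compute a finite tree automaton accepting the programs over the
  vocabulary that satisfy $\varphi$.
\item \emph{Reflection.} From $\varphi$ and a program $M$ one can compute
  a program whose B\"ohm tree is the annotation of $\BT(M)$ by $\varphi$.
\item \emph{Synthesis.} Given $\varphi$ and a library $V$, one can decide
  if some $V$-program satisfies $\varphi$. One can also decide if two
  $V$-expressions are interchangeable in all $V$-contexts with respect to
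  $\varphi$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:combine}
Take finitely many modally closed logics with decidable model-checking
problems. Then model checking is decidable for the closure of their union
under nesting.
\end{cor}

The last consequence is a maximality statement in the spirit of
Lindstr\"om's theorem~\cite{Lin69}. Call $L$ \emph{decidable} if the set
of programs satisfying it is decidable.

\begin{cor}\label{cor:greatest}
There is a greatest class of decidable properties closed under the modal
operations. It is the class of effectively locally recognizable
properties.
\end{cor}

Two examples show that closure is needed, and that this class is larger
than MSOL.

\begin{exa}
Take $a:o\to o$ and $e:o$, and let $L$ consist of the trees $a^pe$ with
$p$ prime. This property is decidable: by Theorem~\ref{thm:ong} we can
check that $\BT(M)$ has the form $a^ne$, and then we find $n$ by
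reduction. The primes are not ultimately periodic, so no finite structure
recognizes $L$ on the library $\{a,e\}$. Hence $\Phi_L$ is undecidable.
\end{exa}

\begin{exa}\label{ex:unbounded}
Let $L$ be the set of sequences $a^{n_1}b\,a^{n_2}b\cdots$ in which the
$n_i$ are unbounded. It is definable in the logic of~\cite{Par20}, which
is modally closed and has decidable model checking. So $L$ is effectively
locally recognizable. No MSOL sentence agrees with $L$ on all programs.
Such a sentence would hold for the program $F\,a$ of~\eqref{eq:example},
and so, by Rabin's theorem, for some regular tree. But regular trees are
B\"ohm trees of programs, and $L$ contains none of them. More generally,
Corollary~\ref{cor:logics} gives finite models, transfer and synthesis for
all sentences of the logics of~\cite{Par20,BP24}.
\end{exa}

\section{Models for decidable properties}\label{sec:models}

We fix a property $L$ over $\Sigma$. The first subsection shows that a
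large set of inequivalent expressions contains a pattern, which we call a
ruler, that can represent an initial segment of the natural numbers. In
the second we write a program that guesses a ruler and uses it to simulate
a counter machine. In the third we apply the simulation to a machine that
runs the model checker on its own simulation. This bounds the length of
rulers, and with it the size of the model.

\subsection{Rulers}

In this subsection and the next, $V$ is a library over $\Sigma$ and $A$ is
a type with $A\to o\in\Types(V)$. A \emph{point} is a $V$-expression of
type $A$, and a \emph{test} is a $V$-expression of type $A\to o$. We put
$[t\,u]=1$ if $t\,u\models L$, and $[t\,u]=0$ otherwise. Two points $u,v$
are \emph{separated} if $[t\,u]\ne[t\,v]$ for some test $t$.

Given points $u_0,\dots,u_n$ and an index $i<n$, we say that a test $t$
\emph{drops at $i$} if $[t\,u_i]=1$ and $[t\,u_{i+1}]=0$.

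\begin{defi}
A \emph{ruler of length $n\ge1$} consists of points $u_0,\dots,u_n$ and
tests $t_0,\dots,t_{n-1}$ such that:
\begin{enumerate}
\item[(R1)] $[t_j\,u_i]=[t_{j+1}\,u_{i+1}]$ for all $i<n$ and $j<n-1$;
\item[(R2)] $t_j$ drops at $i$ iff $i=j$, for all $i,j<n$.
\end{enumerate}
\end{defi}

The test $t_j$ will represent the number $j$. For instance, let $L$ say
that the frequency of $a$ in an infinite sequence is at most $1/2$. The
terms $u_i=\lambda x.\,a^{i+1}x$ and
$t_j=\lambda u.\,Y(\lambda x.\,u\,(b^{j+1}x))$ satisfy $[t_j\,u_i]=1$ iff
$i\le j$. They give rulers of all lengths in any library that can express
them.

The next lemma is a form of a known fact from Ramsey theory: a Boolean
matrix with many distinct rows contains, up to permutations, a large
identity matrix, the complement of one, or a large triangular
matrix~\cite{DOOV96,BB05}. We include a proof in order to have the bound.

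\begin{lem}\label{lem:ruler}
If there are $2^{2^{2n+1}}$ pairwise separated points, then there is a
ruler of length~$n$.
\end{lem}

\begin{proof}
Let $K=2\cdot4^n$, and let $U_0$ be a set of $2^K$ pairwise separated
points. Suppose that $j<K$ and that $U_j\subseteq U_0$ has at least
$2^{K-j}$ elements. Choose a test $s_j$ separating two of them. It splits
$U_j$ into two nonempty parts. Let $U_{j+1}$ be a part of largest size,
and choose $v_j$ in the other part. Then
\[
   [s_j\,v_i]\neq[s_j\,v_j]\qquad\text{for all } j<i<K .
\]
For at least $4^n$ indices $j$ the bit $[s_j\,v_j]$ has the same value
$\alpha$. Colour each pair $i<j$ of these indices by $[s_j\,v_i]$. By
Ramsey's theorem there are $n+1$ of them all of whose pairs have the same
colour $\beta$. After renumbering them as $0,\dots,n$ we have
\[
 [s_j\,v_i]=\begin{cases}
   \beta&\text{if } i<j,\\ \alpha&\text{if } i=j,\\ 1-\alpha&\text{if } i>j.
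 \end{cases}
\]

If $\alpha=1$, take $u_i=v_i$ and $t_j=s_j$. Then $[t_j\,u_i]$ is $\beta$
for $i<j$, is $1$ for $i=j$, and is $0$ for $i>j$. If $\alpha=0$, take
$u_i=v_{n-i}$ and $t_j=s_{n-1-j}$. Then $[t_j\,u_i]$ is $1$ for $i\le j$,
is $0$ for $i=j+1$, and is $\beta$ for $i>j+1$. In both cases $[t_j\,u_i]$
depends only on $i-j$, which gives (R1). In both cases the only $1$
followed by a $0$ is at $i=j$, which gives (R2).
\end{proof}

\subsection{Counting with a ruler}

A \emph{counter machine} has $k$ counters and a finite list of
instructions. The instruction $\mathrm{inc}(j,q)$ increments counter $j$
and goes to instruction $q$. The instruction $\mathrm{test}(j,q_0,q_1)$
goes to $q_0$ if counter $j$ is zero, and otherwise decrements it and goes
to $q_1$. The instruction $\mathrm{halt}$ stops the machine. Unless stated
otherwise, the machine starts at instruction $1$ with all counters zero.

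For such a machine $\Mm$ we define a program $P(V,A,\Mm)$ over $\Sigma^+$.
The program does not depend on $L$, and it cannot find out whether a test
drops. It makes guesses, using the constant $\cs{or}$, and collects the
conditions that would justify them. When it reaches $\mathrm{halt}$ it
outputs these conditions, and the sentence $\Phi_L$ verifies them.

\paragraph{Guessing an expression.}
For each $B\in\Types(V)$ we define $\nm{Pick}_B:(B\to o)\to o$ by
\[
 \nm{Pick}_B\,\kappa\;=\;
 \cs{or}\,T_1\,(\cs{or}\,T_2\,(\cdots(\cs{or}\,T_h\,\cs{nil})\cdots)).
\]
Here $T_1,\dots,T_h$ are the terms $\kappa\,N$, for the members $N:B$ of
$V$, and the terms
\[
 \nm{Pick}_{C\to B}\,\bigl(\lambda g.\,\nm{Pick}_C\,(\lambda x.\,\kappa\,(g\,x))\bigr),
 \qquad\text{for } C\to B\in\Types(V).
\]
All the choices are made before $\kappa$ is called. So when $\kappa$ uses
its argument several times, it uses the same expression each time.

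\paragraph{Lists and checks.}
Lists of pairs of points have the type $\nm{Lst}=(A\to A\to o)\to o$. The
empty list, the one-element list and concatenation are
\[
 \varepsilon=\lambda g.\,\cs{nil},\qquad
 \langle u,v\rangle=\lambda g.\,g\,u\,v,\qquad
 p\oplus p'=\lambda g.\,\cs{and}\,(p\,g)\,(p'\,g).
\]
We write $z\sqcap z'$ for $\cs{and}\,z\,z'$. For a list $p$ and tests
$c,c'$ we define three \emph{checks} of type $o$:
\begin{align*}
 \nm{Yes}(p,c)&=p\,\bigl(\lambda u\,v.\ \cs{yes}\,(c\,u)\,(c\,v)\bigr),\\
 \nm{No}(p,c)&=p\,\bigl(\lambda u\,v.\ \cs{no}\,(c\,u)\,(c\,v)\bigr),\\
 \nm{Shift}(p,c,c')&=p\,\bigl(\lambda u\,v.\
     \cs{no}\,(c\,u)\,(c'\,v)\sqcap\cs{no}\,(c'\,v)\,(c\,u)\bigr).
\end{align*}

\paragraph{Instructions.}
An instruction is represented by a term of type
$\nm{St}=\nm{Lst}^3\to(A\to o)^k\to o\to o$. Its first three arguments
describe a sequence of points: $f$ is the first pair of consecutive
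points, $r$ lists the remaining pairs, and $l$ is the last pair. Then come
the tests $\vec c=c_1\dots c_k$, one for each counter, and the conjunction
$z$ of the checks collected so far. We write $\vec c\,[j{:=}c]$ for
$\vec c$ with $c_j$ replaced by $c$. For $X,X':\nm{St}$ we put
\begin{align*}
 \nm{Inc}_j\,X\,f\,r\,l\,\vec c\,z={}&
   \nm{Pick}_{A\to o}\,\Bigl(\lambda c.\ X\,f\,r\,l\;\vec c\,[j{:=}c]\;
     \bigl(z\sqcap\nm{No}(l,c_j)\sqcap\nm{Shift}(f\oplus r,c_j,c)\bigr)\Bigr),\\
 \nm{Dec}_j\,X\,f\,r\,l\,\vec c\,z={}&
   \nm{Pick}_{A\to o}\,\Bigl(\lambda c.\ X\,f\,r\,l\;\vec c\,[j{:=}c]\;
     \bigl(z\sqcap\nm{No}(f,c_j)\sqcap\nm{Shift}(f\oplus r,c,c_j)\bigr)\Bigr),\\
 \nm{Test}_j\,X\,X'\,f\,r\,l\,\vec c\,z={}&
   \cs{or}\ \bigl(X\,f\,r\,l\,\vec c\,(z\sqcap\nm{No}(r,c_j))\bigr)\
            \bigl(\nm{Dec}_j\,X'\,f\,r\,l\,\vec c\,z\bigr),\\
 \nm{Halt}\,f\,r\,l\,\vec c\,z={}&\cs{halt}\,z .
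\end{align*}
Each instruction of $\Mm$ gives an equation for a name of type $\nm{St}$.
If instruction $i$ is $\mathrm{inc}(j,q)$, $\mathrm{test}(j,q_0,q_1)$ or
$\mathrm{halt}$, the equation is, respectively,
\[
  X_i=\nm{Inc}_j\,X_q,\qquad X_i=\nm{Test}_j\,X_{q_0}\,X_{q_1},\qquad
  X_i=\nm{Halt}.
\]
It remains to guess the sequence of points and a test representing zero:
\begin{align*}
 \nm{Start}\,X={}&\nm{Pick}_A\,\bigl(\lambda u.\,\nm{Pick}_A\,(\lambda v.\,
     \nm{Grow}\,X\,\langle u,v\rangle\,\varepsilon\,\langle u,v\rangle\,v)\bigr),\\
 \nm{Grow}\,X\,f\,r\,l\,v={}&\cs{or}\
   \bigl(\nm{Pick}_A\,(\lambda w.\,
     \nm{Grow}\,X\,f\,(r\oplus\langle v,w\rangle)\,\langle v,w\rangle\,w)\bigr)\\
  &\phantom{\cs{or}\ }\bigl(\nm{Pick}_{A\to o}\,(\lambda c.\,
     X\,f\,r\,l\,c\dots c\;\nm{Yes}(f,c))\bigr).
\end{align*}
We put $P(V,A,\Mm)=\nm{Start}\,X_1$.

\begin{lem}\label{lem:simulation}
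Let $P=P(V,A,\Mm)$.
\begin{enumerate}
\item If $P\models\Phi_L$, then $\Mm$ halts.
\item If $\Mm$ halts, its counters stay smaller than $n$, and there is a
  ruler of length $n$, then $P\models\Phi_L$.
\end{enumerate}
\end{lem}

\begin{proof}
We first describe $\BT(P)$. A \emph{run} is a sequence of programs in
which every step is either a head reduction or a move from
$\cs{or}\,N_1\,N_2$ to one of $N_1$, $N_2$. For every $V$-expression $N:B$
there is a run from $\nm{Pick}_B\,\kappa$ to $\kappa\,N$, by induction on
$N$. Conversely, a run from $\nm{Pick}_B\,\kappa$ meets no head constant
other than $\cs{or}$ and $\cs{nil}$ until it reaches a term $\kappa\,N$
with $N$ a $V$-expression. This follows by induction on the length of the
run.

Hence the only head constants on runs from $P$ are $\cs{or}$, $\cs{nil}$
and $\cs{halt}$. A run that ends in $\cs{halt}\,z$ makes the following
choices, and every such sequence of choices is made by some run.
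\begin{itemize}
\item It chooses points $u_0,\dots,u_n$ with $n\ge1$. From then on $f$
  lists the pair $(u_0,u_1)$, $r$ lists the pairs $(u_i,u_{i+1})$ for
  $1\le i<n$, and $l$ lists the pair $(u_{n-1},u_n)$.
\item It chooses one initial test for all the counters.
\item It chooses a path through the instructions of $\Mm$ that ends in
  $\mathrm{halt}$, with a new test at every increment and decrement.
\end{itemize}
The term $z$ is the conjunction of the checks collected on the way. Its
B\"ohm tree consists of finitely many $\cs{and}$ nodes, below which there
are leaves $\cs{nil}$ and nodes $\cs{yes}$ and $\cs{no}$. The subtrees of
the latter are $\Sigma$-trees, because points and tests are terms over
$\Sigma$. In particular $\BT(z)$ does not contain $\cs{halt}$, so every
$\cs{halt}$ node of $\BT(P)$ is the end of a run.

Call a check \emph{valid} if $\nm{drop}$ holds at all its $\cs{yes}$ nodes
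and at none of its $\cs{no}$ nodes. We have shown that $P\models\Phi_L$
iff some run reaches $\cs{halt}$ with all its checks valid. By the
definitions, validity means the following.
\begin{center}
\begin{tabular}{ll}
 $\nm{Yes}(f,c)$ & $c$ drops at $0$\\
 $\nm{No}(f,c)$ & $c$ does not drop at $0$\\
 $\nm{No}(l,c)$ & $c$ does not drop at $n-1$\\
 $\nm{No}(r,c)$ & $c$ drops at none of $1,\dots,n-1$\\
 $\nm{Shift}(f\oplus r,c,c')$\qquad & $[c\,u_i]=[c'\,u_{i+1}]$ for all $i<n$
\end{tabular}
\end{center}

For the first item, take a run that reaches $\cs{halt}$ with all its
checks valid. Its points and tests need not form a ruler. We show by
induction that its path through the instructions is the computation of
$\Mm$, and that at every step the following invariant holds: the true
value $m_j$ of counter $j$ is smaller than $n$, and $c_j$ drops at $m_j$.
At the start this is given by $\nm{Yes}(f,c)$. There are three kinds of
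steps.

At an increment, $\nm{No}(l,c_j)$ gives $m_j\ne n-1$, so $m_j+1<n$. The
check $\nm{Shift}(f\oplus r,c_j,c)$, used for $i=m_j$ and $i=m_j+1$, shows
that the new test $c$ drops at $m_j+1$.

If the run takes the zero branch of a test instruction, then
$\nm{No}(r,c_j)$ gives $m_j=0$. So $\Mm$ takes the same branch.

If the run takes the other branch, then $\nm{No}(f,c_j)$ gives $m_j>0$,
and again $\Mm$ takes the same branch. The check
$\nm{Shift}(f\oplus r,c,c_j)$, used for $i=m_j-1$ and $i=m_j$, shows that
the new test $c$ drops at $m_j-1$.

As the path ends in $\mathrm{halt}$, the machine halts.

For the second item, take the run that chooses the points of the ruler,
follows the computation of $\Mm$, and uses the test $t_m$ for a counter
with value $m$. Its $\nm{Shift}$ checks are valid by (R1). Its other
checks are valid by (R2), since no counter is incremented from $n-1$.
\end{proof}

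\subsection{Bounding and computing the model}

Rulers are defined with tests, and the model is defined with contexts. To
turn contexts into tests we extend a library $V$ to a library $V^*$. For
all types $A$ and $B\to C$ in $\Types(V)$ we add the terms
\[
 \lambda g^{B\to C}\,t^{A\to B}\,x^A.\ g\,(t\,x)
 \qquad\text{and}\qquad
 \lambda t^{A\to B\to C}\,y^B\,x^A.\ t\,x\,y .
\]
For every $A\in\Types(V)$ we also add $\lambda x^A.\,x$ and
$\Omega^{A\to o}$. The latter ensures that $A\to o\in\Types(V^*)$.

\begin{lem}\label{lem:contexts}
Let $A\in\Types(V)$. If $V^*$ has no ruler of length $n$ at type $A$, then
$\approx_V$ has fewer than $2^{2^{2n+1}}$ classes of type $A$.
\end{lem}

\begin{proof}
For every $V$-expression $C$ with one hole of type $A$ there is a
$V^*$-expression $t$ such that $t\,x=_\beta C[x]$. This is an induction on
the depth of the hole. The identity handles the empty context, and the two
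displayed terms handle a hole in the argument and in the function of an
application. So expressions that are not $\approx_V$-equivalent are
separated points of $V^*$, and Lemma~\ref{lem:ruler} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
By Lemma~\ref{lem:nerode} there are $V$ and $A$ such that $\approx_V$ has
infinitely many classes of type $A$. By Lemma~\ref{lem:contexts}, $V^*$
has rulers of all lengths at this type. Lemma~\ref{lem:simulation} then
says that $P(V^*,A,\Mm)\models\Phi_L$ iff $\Mm$ halts.

Take a counter machine $\Uu$ for which it is undecidable whether it halts
when started with a given number $m$ in its first counter~\cite{Min67}.
Let $X_\Uu$ be the closed term for its first instruction. The program
$\nm{Start}\,(\nm{Inc}_1^m\,X_\Uu)$ simulates $m$ increments followed by
$\Uu$, so it satisfies $\Phi_L$ iff $\Uu$ halts on $m$. Thus we can take
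$W=\{\nm{Start},\nm{Inc}_1,X_\Uu\}$.

For the second claim, choose $\Uu$ so that the set of those $m$ for which
\[
  Q_1m_1\dots Q_km_k.\ \ \Uu\text{ halts on }(m,m_1,\dots,m_k)
\]
is $\Sigma^0_k$-hard, where $Q_1,\dots,Q_k$ are alternating quantifiers.
Take fresh binary constants $\cs q_1,\dots,\cs q_k$, put
$G_{k+1}=\nm{Start}$, and for $j\le k$ define
\[
  G_j\,X=\cs q_j\,(G_{j+1}\,X)\,(G_j\,(\nm{Inc}_{j+1}\,X)).
\]
The nodes labelled $\cs q_j$ in $\BT(G_j\,X)$ form its rightmost branch.
Their left subtrees are the trees
$\BT(G_{j+1}\,(\nm{Inc}_{j+1}^i\,X))$ for $i\ge0$. So $Q_jm_j$ can be
expressed by quantifying over these nodes and passing to the left subtree.
After $k$ such steps we ask for $\Phi_L$, relativized to the current
subtree. The resulting $\FO[L]$ sentence holds for
$G_1\,(\nm{Inc}_1^m\,X_\Uu)$ iff $m$ is in the chosen set.
\end{proof}

We come to the implication from (4) to (1) in Theorem~\ref{thm:main}. We
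prove it in a uniform version.

\begin{prop}\label{prop:compute}
Let $\Aa$ be an algorithm that halts exactly on the programs over
$\Sigma^+$ that do not satisfy $\Phi_L$. Then the model of $L$ on every
library $V$ is finite. It can be computed from $\Aa$, $V$, and the bit
saying whether the tree $\Omega$ is in $L$.
\end{prop}

\begin{proof}
\emph{A bound on the size.} For a counter machine $\Mm$ and a number $m$,
let $\Mm[m]$ be the machine that first puts $m$ in its first counter and
then runs $\Mm$. Using repeated doubling, this takes one more counter and
$O(\log m)$ more instructions.

Let $\Nn$ be a counter machine that does the following. It reads the
number $m$ in its first counter as the code of a triple $(U,B,\Mm)$,
consisting of a library, a type and a counter machine. It constructs the
program $P(U,B,\Mm[m])$, runs $\Aa$ on it, and halts iff $\Aa$ does.

Fix $A\in\Types(V)$. Let $m$ be the code of $(V^*,A,\Nn)$, and let
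$P=P(V^*,A,\Nn[m])$. By the choice of $\Nn$,
\begin{equation}\label{eq:diagonal}
   \Nn[m]\text{ halts}\quad\text{iff}\quad P\not\models\Phi_L .
\end{equation}
If $P$ satisfied $\Phi_L$, then $\Nn[m]$ would halt by
Lemma~\ref{lem:simulation}(1), contradicting~\eqref{eq:diagonal}. So
$P\not\models\Phi_L$, and by~\eqref{eq:diagonal} the machine $\Nn[m]$
halts. We run it, and take a number $n$ larger than all the values of its
counters. By Lemma~\ref{lem:simulation}(2), $V^*$ has no ruler of length
$n$ at type $A$. By Lemma~\ref{lem:contexts}, $\approx_V$ has fewer than
$2^{2^{2n+1}}$ classes of type $A$. Summing over $A$, we compute a bound
$b$ on the total number of elements of the model.

\emph{Deciding $L$.} Let $M$ be a program over $\Sigma$. If
$\Omega\notin L$, then $\Aa$ halts on $\cs{halt}\,(\cs{no}\,M\,\Omega^o)$
iff $M\models L$, and it halts on $\cs{halt}\,(\cs{yes}\,M\,\Omega^o)$ iff
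$M\not\models L$. If $\Omega\in L$, the same holds for
$\cs{halt}\,(\cs{yes}\,\Omega^o\,M)$ and
$\cs{halt}\,(\cs{no}\,\Omega^o\,M)$. Running $\Aa$ on the two programs in
parallel decides whether $M\models L$.

\emph{Finding the model.} Up to isomorphism there are finitely many
applicative structures for $V$ with at most $b$ elements and an accepting
set. Search for one that gives the correct answer on the finitely many
$V$-programs of height at most $b^2$. The search succeeds, because the
model itself is a candidate. Consider the product of the structure found
with the model. It has at most $b^2$ elements, so every element that is
the value of an expression is the value of an expression of height at most
$b^2$. If the two structures disagreed on some program, they would
therefore disagree on one that has been tested. So the structure found
recognizes $L$ on $V$, and we minimize it by Lemma~\ref{lem:nerode}.
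\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\Aa$ run the given algorithm and loop when $\Phi_L$ holds. In the
previous proof the machine $\Nn$ does not depend on $V$, and $|V^*|$ is
polynomial in $|V|$. So $\log m$, the size of $P$, and the space needed to
construct $P$ are all bounded by a polynomial $p(|V|)$. In the standard
simulation of a Turing machine by a counter machine~\cite{Min67}, the two
halves of the tape are stored as numbers, so a computation in space $s$
uses counter values $2^{O(s)}$. Hence we can take $n=2^{O(S(p(|V|)))}$,
and Lemma~\ref{lem:contexts} gives the bound.
\end{proof}

The bound for one type comes from a single run of the model checker. This
run does not involve much higher orders than $V$ does. If the types in
$\Types(V)$ have order at most $h$, where $o$ has order $0$, then all the
names defined in $P$ have order at most $h+4$.

\section{From models to decision procedures}\label{sec:back}

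We now show that locally recognizable properties are closed under nesting.
This gives the remaining implications. The main tool is a reflection
construction in the style of~\cite{Had13,SW15a}, in which every argument
is passed together with its value in the model. What we need from it is
that it acts on each member of a library separately.

We first simplify the library. By bracket abstraction~\cite{Bar84}, every
closed term is $\beta\eta$-convertible to an applicative combination of
the constants of $\Sigma$ and of typed instances of $\cs S$, $\cs K$, $Y$
and $\Omega$. Call a library $W$ \emph{combinatory} if it consists of such
terms and contains $\Omega^A$ for every $A\in\Types(W)$. From a library
$V$ we can compute a combinatory library $W$ that expresses all its
members. A structure recognizing a property on $W$ then recognizes it on
$V$, once each member of $V$ is given the value of the corresponding
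$W$-expression. So it is enough to consider combinatory libraries.

Every member $g$ of $W$ that is not in $\Sigma$ has a rule
$g\,x_1\dots x_n\to t_g$, where $t_g$ is an applicative term of type $o$
over $W$ and $x_1,\dots,x_n$:
\[
 \cs S\,x\,y\,z\,\vec w\to x\,z\,(y\,z)\,\vec w,\quad
 \cs K\,x\,y\,\vec w\to x\,\vec w,\quad
 Y\,x\,\vec w\to x\,(Y\,x)\,\vec w,\quad
 \Omega\,\vec w\to\Omega\,\vec w .
\]
The B\"ohm tree of a $W$-program is computed by applying these rules at
the head.

Let $L_1,\dots,L_k$ be locally recognizable properties over $\Sigma$. By
taking a product we get one finite structure $\Dd$ for $W$ and a map
$\chi:\Dd_o\to\{0,1\}^k$ such that $\chi(\sem M)$ tells which of the $L_i$
a $W$-program $M$ satisfies. The sets $\Dd_A$ are nonempty, since they
contain $\sem{\Omega^A}$.

We represent an element $d\in\Dd_A$ by a projection $\code d$ of type
$\Delta_A=o^{|\Dd_A|}\to o$. Applying a variable $\delta:\Delta_A$ to a
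list of terms of type $o$ then performs a case distinction on $\Dd_A$.
Case distinctions on tuples are obtained by nesting. Types are translated
by
\[
  o^\sharp=o,\qquad (A\to B)^\sharp=\Delta_A\to A^\sharp\to B^\sharp .
\]
Let $t$ be an applicative term over $W$ and variables, and let $\nu$ give
values in $\Dd$ to its variables. We define $t^\nu$ by
\[
  (x^A)^\nu=x^{A^\sharp},\qquad g^\nu=g^\sharp,\qquad
  (t\,s)^\nu=t^\nu\;\code{\sem s_\nu}\;s^\nu .
\]
For a closed term $t$ we write $t^\sharp$. The terms $g^\sharp$ are
defined over the signature $\Sigma\times\{0,1\}^k$ by the equations
\begin{align*}
 g^\sharp\,\delta_1\,x_1\dots\delta_n\,x_n&=
   \textbf{case }\vec\delta\textbf{ of }\ \vec d\mapsto
   (t_g)^{[\vec x\mapsto\vec d\,]} &&\text{for } g\notin\Sigma,\\
 a^\sharp\,\delta_1\,x_1\dots\delta_n\,x_n&=
   \textbf{case }\vec\delta\textbf{ of }\ \vec d\mapsto
   \bigl(a,\chi(\sem a\cdot d_1\cdots d_n)\bigr)\,x_1\dots x_n
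   &&\text{for } a\in\Sigma .
\end{align*}

\begin{lem}\label{lem:reflection}
For every $W$-program $M$, the tree $\BT(M^\sharp)$ is the annotation of
$\BT(M)$ by $L_1,\dots,L_k$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_n$ be $W$-expressions and let $\nu(x_i)=\sem{s_i}$. An
induction on $t$ gives
\[
  (t[\vec x:=\vec s\,])^\sharp=t^\nu[\vec x:=\vec s^{\,\sharp}].
\]
A $W$-program has the form $M=g\,s_1\dots s_n$, and then
\[
 M^\sharp=g^\sharp\;\code{\sem{s_1}}\;s_1^\sharp\ \dots\
 \code{\sem{s_n}}\;s_n^\sharp .
\]
If $g\notin\Sigma$, then $M$ rewrites to $M'=t_g[\vec x:=\vec s\,]$. By
the first identity, $M^\sharp$ head-reduces to $M'^\sharp$ in at least one
step. So if rewriting $M$ never exposes a constant of $\Sigma$, both
B\"ohm trees are $\Omega$. Otherwise $M$ rewrites to some
$N=a\,s_1\dots s_n$ with $a\in\Sigma$, and $M^\sharp$ head-reduces to
$(a,\chi(\sem N))\,s_1^\sharp\dots s_n^\sharp$. As $\BT(N)=\BT(M)$, this
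is the correct label of the root. The same argument applies to the
programs $s_i$, and the lemma follows by induction on the depth of a node.
\end{proof}

\begin{prop}\label{prop:nesting}
If $K$ and $L_1,\dots,L_k$ are locally recognizable, so is
$K[L_1,\dots,L_k]$. Algorithms computing the models of $K$ and of the
$L_i$ can be effectively combined into an algorithm computing its models.
\end{prop}

\begin{proof}
Take a combinatory library $W$, and $\Dd$ as above. Let $W^\sharp$ be the
library consisting of all the terms $g^\sharp$ and $\code d$. Let $\Ee$,
with an accepting set $F$, recognize $K$ on $W^\sharp$. We define a
structure for $W$ whose set of type $A$ is $\Dd_A\times\Ee_{A^\sharp}$.
The value of $g\in W$ is $(\sem g^{\Dd},\sem{g^\sharp}^{\Ee})$, and
application is given by
\[
  (d,e)\cdot(d',e')=\bigl(d\cdot d',\ e\cdot\sem{\code{d'}}^{\Ee}\cdot e'\bigr).
\]
By induction, the value of a $W$-expression $t$ is
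$(\sem t^{\Dd},\sem{t^\sharp}^{\Ee})$. By Lemma~\ref{lem:reflection}, the
accepting set $\Dd_o\times F$ recognizes $K[L_1,\dots,L_k]$ on $W$. Every
step of the construction is effective.
\end{proof}

\begin{prop}\label{prop:msol}
If $L$ is locally recognizable, so is every sentence $\psi$ of $\MSOL[L]$.
The models of $\psi$ can be computed from $\psi$ and from an algorithm
computing the models of $L$.
\end{prop}

\begin{proof}
First let $K$ be a property given by a sentence of MSOL. Then $\Phi_K$ is
in MSOL too. By Theorem~\ref{thm:ong} and Proposition~\ref{prop:compute},
the models of $K$ are finite and computable from the sentence. (This also
follows from the direct construction in~\cite{SW15b}.)

Let $\Sigma'\supseteq\Sigma$ be the signature of $\psi$. We check that $L$
remains locally recognizable as a property over $\Sigma'$. For a term $M$
over $\Sigma'$, let $\overline M$ be the result of replacing each constant
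of $\Sigma'\setminus\Sigma$ by the $\Omega$ of the same type. If $\BT(M)$
is a $\Sigma$-tree, then $\BT(\overline M)=\BT(M)$. So $M\models L$ iff
$\BT(M)$ is a $\Sigma$-tree and $\overline M\models L$. The first
condition is in MSOL. The second is recognized on a library $V$ by the
model of $L$ on $\{\overline N: N\in V\}$. We take the product of the two
structures.

Finally, replace each atom $L(x)$ of $\psi$ by a formula reading the
annotation at $x$. At a node labelled $\Omega$ we use instead the truth
value of $\Omega\in L$, which the model of $L$ on $\{\Omega^o\}$ provides.
This gives an MSOL property $K$ such that $\psi$ denotes $K[L]$, and
Proposition~\ref{prop:nesting} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). To decide if $M$ satisfies a sentence $\psi$ of $\MSOL[L]$,
compute the model of $\psi$ on the library $\{M\}$ by
Proposition~\ref{prop:msol}, and look at the value of $M$. This gives (2).
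The implications from (2) to (3) and from (3) to (4) are immediate, and
Proposition~\ref{prop:compute} leads from (4) to (1).
\end{proof}

It remains to pass from libraries to terms with variables and abstraction.

\begin{prop}\label{prop:transfer}
A property $L$ is locally recognizable iff, for every vocabulary, the
programs over it that satisfy $L$ form a regular set of finite trees. The
translations between models and automata are effective.
\end{prop}

\begin{proof}
All the expressions of a given library are terms over one vocabulary. The
states of a deterministic bottom-up automaton for this vocabulary form a
finite applicative structure for the library.

Conversely, take a vocabulary with variables $\vec x=x_1\dots x_k$ of
types $A_1,\dots,A_k$. Let $V$ consist of the terms $\Omega^{A_i}$ and of
the following terms, at the types allowed by the vocabulary:
\begin{align*}
 \nm{var}_i&=\lambda\vec x.\,x_i, &
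 \nm{app}&=\lambda m\,n\,\vec x.\ m\,\vec x\,(n\,\vec x),\\
 \nm{con}_g&=\lambda\vec x.\,g, &
 \nm{abs}_i&=\lambda m\,\vec x\,y.\ m\,x_1\dots x_{i-1}\,y\,x_{i+1}\dots x_k .
\end{align*}
Here $g$ ranges over all the constants, including the $Y$'s and the
$\Omega$'s. Translate terms over the vocabulary into $V$-expressions by
\[
 x_i^\circ=\nm{var}_i,\quad g^\circ=\nm{con}_g,\quad
 (MN)^\circ=\nm{app}\,M^\circ N^\circ,\quad
 (\lambda x_i.M)^\circ=\nm{abs}_i\,M^\circ .
\]
By induction, $M^\circ=_\beta\lambda\vec x.M$. So a program $M$ satisfies
$L$ iff $M^\circ\,\Omega^{A_1}\dots\Omega^{A_k}$ does. A finite bottom-up
automaton can compute the type of $M$, its set of free variables, and the
value of $M^\circ$ in the model of $L$ on $V$. These data determine
whether $M$ is a program satisfying $L$.
\end{proof}

The automaton can be read as a type system for the vocabulary. Its types
are the elements of the model, it has one rule for each term constructor,
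and every term has exactly one type. This type is invariant under
$\beta\delta$-conversion.

Propositions~\ref{prop:msol} and~\ref{prop:transfer} together prove
Theorem~\ref{thm:dichotomy}(1).

\begin{proof}[Proof of Corollary~\ref{cor:logics}]
Suppose that model checking is decidable, and let $\varphi$ denote the
property $L$. As the logic is modally closed, we can compute a sentence
denoting the same property as $\Phi_L$. This gives an algorithm $\Aa$ as
in Proposition~\ref{prop:compute}. We can also decide if
$\Omega^o\models\varphi$. So the models of $\varphi$ are finite and
computable. Conversely, computable models decide model checking, by
evaluation on the library $\{M\}$.

Transfer is Proposition~\ref{prop:transfer}. For reflection, write $M$ as
a program of a combinatory library and apply Lemma~\ref{lem:reflection}.
Finally, every element of the model on $V$ is the value of a
$V$-expression. So some $V$-program satisfies $\varphi$ iff the accepting
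set is nonempty. Two expressions are interchangeable iff their values are
equal.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:combine} and~\ref{cor:greatest}]
By Corollary~\ref{cor:logics} and Proposition~\ref{prop:nesting} we can
compute the models of a nested sentence, by induction on the depth of
nesting. This proves Corollary~\ref{cor:combine}.

Effectively locally recognizable properties are decidable. They are closed
under Boolean operations, by taking products, and under the other modal
operations by Proposition~\ref{prop:msol}. Conversely, if $L$ belongs to a
class of decidable properties closed under the modal operations, then
$\Phi_L$ is decidable. By Theorem~\ref{thm:main}, $L$ is effectively
locally recognizable.
\end{proof}

\section{Conclusions}

For modally closed logics, decidability of higher-order model checking is
equivalent to the existence of computable finite models on every library.
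The reason is that programs can guess, store and apply expressions of any
type. If a property distinguishes infinitely many of them, they can serve
as counter values, and two modalities suffice to check the counting.

The result is useful in both directions when one looks for new decidable
logics. To rule out a candidate it is enough to find one library with
infinitely many inequivalent expressions, and no reduction has to be
designed. Once a candidate has been proved decidable, no further work is
needed for a compositional type system on each vocabulary, for transfer
and reflection, or for nesting it with the logics already known.

Our models are local. A finitary model of the whole $\lambda Y$-calculus,
as in~\cite{SW17,SW15b}, restricts to a finite structure on every library.
We do not know if every locally recognizable property has a model of this
stronger kind. The bound of Theorem~\ref{thm:size} grows with the library
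even when the type is fixed, and the term $\nm{Pick}$ needs a finite set
of generators. For the same reason our transfer theorem bounds the number
of all variable names, while the theorem of~\cite{SW13} for MSOL allows
arbitrarily many recursion variables.

A second question concerns the sentence $\Phi_L$, which nests two
modalities. The example of primes shows that some closure is needed. We do
not know if decidability of the sentences with one occurrence of
``somewhere'' already implies local recognizability.

\end{document}
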